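\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\so}{\mathcal O}
\newcommand{\D}{\mathrm D^b}
\newcommand{\sL}{\mathsf L}
\newcommand{\sK}{\mathsf K}
\newcommand{\sG}{\mathsf G}
\newcommand{\sT}{\mathsf T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Relations between a spherical twist and a line bundle]
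{Relations between a spherical twist and a line bundle on a Calabi--Yau stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Calabi--Yau stack $X$, let $\sK$ be the spherical twist along $\so_X$ and let $\sL$ be the tensor product with an arbitrary line bundle. Canonaco and Karp proved that a power of $\sL\sK$ is a shift when $X$ is a hypersurface in a weighted projective space, with its tautological line bundle. We prove the converse, with no positivity assumption. For these hypersurfaces we then ask whether there are further relations. If the two smallest weights are $1$ and each later weight is smaller than the sum of its predecessors, there are none. If the two smallest weights are not both $1$, or some weight exceeds that sum, there is a new relation. We also show that on a Calabi--Yau manifold of dimension $d$ the functors $\sL$ and $\sK$ generate a free group whenever the line bundle has at least $d+3$ independent sections, and this bound is optimal.
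\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The derived category of a Calabi--Yau variety has many symmetries which do not come from automorphisms of the variety. Mirror symmetry predicts relations among them, and a good number of these have been verified. Much less is known in the opposite direction, namely which varieties carry such relations and whether the predicted ones are the only ones. We study both questions for the two simplest autoequivalences. We state the results first, and then discuss their background.

We work over $\C$. A \emph{Calabi--Yau stack} will be a connected smooth proper Deligne--Mumford stack $X$ of dimension $d\ge1$, with projective coarse space, such that $\omega_X\cong\so_X$ and $H^i(X,\so_X)=0$ for $0<i<d$. We fix an \emph{arbitrary} line bundle on $X$ and denote it by $\so(1)$. The structure sheaf $\so$ is spherical in the sense of \cite{ST}, so that
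\[
\sL(F)=F\otimes\so(1),\qquad
\sK(F)=\operatorname{Cone}\bigl(\Hom^*(\so,F)\otimes\so\to F\bigr),\qquad
\sG=\sL\sK
\]
are autoequivalences of $\D(X)$. Let $\Gamma\subset\Aut(\D(X))$ be the group which they generate.

We call $(X,\so(1))$ a \emph{weighted hypersurface} if $X$ is a hypersurface of degree $w=w_0+\dots+w_n$ in a weighted projective stack $\PP=\PP(w_0,\dots,w_n)$ and $\so(1)$ is the restriction of $\so_\PP(1)$. In this case Canonaco and Karp \cite[Theorem 1.1]{CK} proved that
\begin{equation}\label{CK}
\sG^w\cong[2].
\end{equation}
Our first result turns their theorem into a characterization.

\begin{thm}\label{t1}
Let $\so(1)$ be any line bundle on a Calabi--Yau stack $X$. Some positive power of $\sG$ is isomorphic to a shift if and only if $(X,\so(1))$ is isomorphic to a weighted hypersurface.
\end{thm}

The second result concerns the other relations on a weighted hypersurface. Order the weights so that $w_0\le\dots\le w_n$. Smoothness forces $2w_n\le w$, and we put
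\[
s_k=w_0+\dots+w_{k-1},\qquad
q=\begin{cases}w&\text{if }2w_n<w,\\ w/2&\text{if }2w_n=w.\end{cases}
\]
If $2w_n=w$, then $X$ is a double cover with involution $\tau$, and \eqref{CK} has the well known refinement $\sG^q\cong\tau^*[1]$ (see Lemma~\ref{central}).

\begin{thm}\label{t2}
Let $X\subset\PP(w_0,\dots,w_n)$ be a smooth stacky hypersurface of degree $w$, with $n\ge3$.
\begin{enumerate}
\item[(a)] Assume that $w_0=w_1=1$ and $w_k<s_k$ for $2\le k<n$. Then
\[
\Gamma\cong\langle\,\sL,\sG\mid \sL\sG^q=\sG^q\sL\,\rangle,
\qquad\text{so that}\qquad
\Gamma/\langle\sG^q\rangle\cong\Z*\Z/q .
\]
The assumption holds in particular if $X$ avoids the stacky locus of $\PP$.
\item[(b)] Assume that $w_1>1$, or that $w_k>s_k$ for some $2\le k<n$. Put $m=1$ in the first case and $m=s_k$ in the second. Then $\sK$ and $\sG^m\sK\sG^{-m}$ commute or satisfy the braid relation, and this is not a consequence of the relation in \textup{(a)}.
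\end{enumerate}
\end{thm}

For instance, \eqref{CK} accounts for all relations when the weights are $(1,1,1,2,3)$, but not when they are $(1,1,1,6,9)$. The theorem locates the threshold but does not decide the cases lying exactly on it, in which (b) does not apply and $w_k=s_k$ for some $2\le k<n$. These remain open. They comprise three weight vectors for surfaces and at most nineteen for threefolds.

For a general pair $(X,\so(1))$, any relation at all between $\sL$ and $\sK$ forces a weighted projective space to appear, provided $\so(1)$ has two independent sections. Consider the algebra
\[
H=\C\oplus\bigoplus_{m>0}H^*(X,\so(m)).
\]
It is graded by the \emph{weight} $m$ and by the cohomological \emph{degree}.

\begin{thm}\label{t3}
Let $\so(1)$ be any line bundle with $h^0(\so(1))\ge2$ on a Calabi--Yau stack $X$. At least one of the following holds.
\begin{enumerate}
\item[(i)] $\sL$ and $\sK$ freely generate a free subgroup of $\Aut(\D(X))/\Z[1]$.
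\item[(ii)] There are a polynomial ring $P$, whose variables have even degrees and positive weights with finite sum $s$, and a bigraded homomorphism $P\to H$ which is bijective in all weights smaller than $s$. Moreover $s\ge2$.
\end{enumerate}
If the homomorphism in \textup{(ii)} is bijective in weight $s$ as well, then \textup{(i)} fails: $\sK$ and $\sG^s\sK\sG^{-s}$ satisfy the braid relation.
\end{thm}

\begin{cor}\label{c4}
If $X$ is a Calabi--Yau manifold of dimension $d$ and $\so(1)$ is any line bundle with $h^0(\so(1))\ge d+3$, then $\Gamma$ is free on $\sL$ and $\sK$ and contains no non-trivial shift.
\end{cor}

Hypersurfaces of degree $d+2$ in $\PP^{d+1}$ show that the bound is optimal for every $d$.

Let us recall where these questions come from. If a weighted hypersurface avoids the stacky locus, its K\"ahler moduli space is a sphere with a large radius point, a conifold point and an orbifold point. Kontsevich proposed that the three monodromies act on $\D(X)$ by $\sL$, $\sK$ and $\sG$ (see \cite[\S1]{CK}). The identity \eqref{CK} says that this defines an action of the orbifold fundamental group up to shift, and Theorem~\ref{t2}(a) says that the action is faithful. For a stacky $X$ the sphere is in general only a curve in a larger moduli space, so it is natural that further relations can occur.

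The identity \eqref{CK} has been extended to other ambient spaces by Canonaco \cite{C} and Kuznetsov \cite{Ku}, and related identities for complete intersections were found by Herbst and Walcher \cite{HW}. These works construct relations. As for their absence, Bayer and Bridgeland \cite{BB} determined the autoequivalence group of a K3 surface of Picard rank one, and explicit descriptions were derived in \cite{FL,NV}. Our results for those surfaces can be read off from these papers. Brav and Thomas \cite{BT} found all relations in the monodromy on cohomology for seven families of threefolds, which gives Theorem~\ref{t2}(a) for the quintic and the octic in $\PP(1,1,1,1,4)$. Cohomology cannot suffice in general, since for $\PP(1,1,1,1,2)$ and $\PP(1,1,1,2,5)$ the monodromy group is arithmetic \cite{Si,SV}. Freeness of the group generated by two spherical twists was studied by Keating \cite{Ke}, Volkov \cite{V}, and Barbacovi and Kikuta \cite{BK}. Kim treated more twists under a formality assumption (see \cite[\S1.3]{BK}).

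Like these authors we use a ping-pong argument, but we play it with ideals of morphisms instead of dimensions of morphism spaces. Serre duality reduces the game to the non-vanishing of certain products. For $\sL$ these are products of sections. For $\sG$ they lie in the Koszul dual algebra, where the Poincar\'e--Birkhoff--Witt theorem applies. The link between $\sG$ and Koszul duality goes back to Orlov \cite{O} and to Ballard, Favero and Katzarkov \cite{BFK}. The proof of Theorem~\ref{t1} is modelled on the classical characterization of hypersurface rings by bounded Betti numbers (see \cite{Av}). One of its steps is an easy instance of the principle, developed by Ito and Olander \cite{IO}, that generation of the derived category forces positivity of a line bundle.

\subsubsection*{\bf Notation}
We write $\Hom^p(F,F')=\Hom(F,F'[p])$ and $\Hom^*=\bigoplus_p\Hom^p$. The twist along a spherical object $S$ is $\sT_S$, so that $\sK=\sT_\so$. Commutative algebras, Lie algebras and $\Sym$ are understood in the graded sense, with signs governed by the degree and not by the weight.

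\section{Preliminaries on twists and minimal models}\label{s:prelim}

We will use the following facts from \cite[\S2]{ST}. If $S$ is spherical and $\Phi$ is an autoequivalence, then $\sT_S(S)\cong S[1-d]$ and $\Phi\sT_S\Phi^{-1}\cong\sT_{\Phi(S)}$. The twists along $S$ and $S'$ commute if $\Hom^*(S,S')=0$, and they satisfy the braid relation if $\dim\Hom^*(S,S')=1$.

For $m\in\Z$ we put $S_m=\sG^m(\so(1))$. Then $S_0=\so(1)$ and $S_{-1}\cong\so[d-1]$, and for $m>0$
\begin{equation}\label{Gm}
\sG^m\cong\sT_{\so(1)}\cdots\sT_{\so(m)}\sL^m,\qquad
S_m\cong\sT_{\so(1)}\cdots\sT_{\so(m)}(\so(m+1)).
\end{equation}
The aim of this section is to describe the morphisms between the $S_m$.

Choose a finite affine cover of the coarse space of $X$. The Thom--Whitney construction \cite{N}, applied to the corresponding \v Cech complex, gives a resolution $\so\to\mathcal C$ by a sheaf of commutative dg $\so$-algebras such that $\Gamma(X,\mathcal C(m))$ computes $H^*(X,\so(m))$. Hence
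\[
A=\C\oplus\bigoplus_{m>0}\Gamma(X,\mathcal C(m))
\]
is a commutative dg algebra with cohomology $H$. If $H$ lies in degree $0$, one may simply take $A=H$.

The algebra $A$ has a \emph{minimal model}. This is a quasi-isomorphism $(\Sym Z,\partial)\to A$, where $Z=\bigoplus_{m>0}Z_m$ is finite dimensional in each weight and $\partial Z\subset\Sym^{\ge2}Z$. It is built by induction on the weight, taking for $Z_m$ the cohomology of the cone of $(\Sym Z_{<m})_m\to A_m$. We choose a homogeneous basis of $Z$. We denote its elements of even degree by $x_0,x_1,\dots$, with weights $a_0\le a_1\le\cdots$, and its elements of odd degree by $\xi_j$, with weights $b_j$.

Let $E=\Ext_A(\C,\C)=\bigoplus_{m\ge0}E_m$, where $E_m$ is the cohomology of the dual of the weight $m$ part of the bar construction of $A$. We need the following standard fact.

\begin{prop}\label{pbw}
$E$ is the enveloping algebra of a bigraded Lie algebra $\pi$. This has a basis in bijection with that of $Z$, a generator of weight $m$ and degree $c$ corresponding to an element of weight $m$ and degree $1-c$.
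\end{prop}

Indeed, the dual of the bar construction of $\Sym Z$ is the enveloping algebra of the dg Lie algebra dual to the Harrison complex. The Harrison complex of $\Sym Z$ has cohomology $Z[1]$, and enveloping algebras commute with cohomology. See \cite[Appendix B]{Q}, \cite[\S\S21--22]{FHT} and \cite[Chapters 11 and 13]{LV}, or \cite[\S10]{Av} for rings. All these complexes are finite dimensional in each weight, so no assumption on the degrees is needed.

By the Poincar\'e--Birkhoff--Witt theorem, $E$ has a filtration with associated graded algebra $\Sym\pi$. Therefore a product of elements of a homogeneous basis of $\pi$, taken in any order, is non-zero as long as no odd element is repeated. Moreover, with $e_m=\dim E_m$,
\begin{equation}\label{series}
e(t):=\sum_{m\ge0}e_mt^m=\frac{\prod_i(1+t^{a_i})}{\prod_j(1-t^{b_j})}.
\end{equation}

To relate $E$ to $\D(X)$ we use a familiar property of mutations (compare \cite{C,NV}). Let $\Psi\colon\mathcal D\to\D(X)$ be an exact functor from a triangulated category with finite dimensional $\Hom^*$ spaces. Call an exceptional sequence $(P_0,\dots,P_N)$ in $\mathcal D$ \emph{compatible} if every $\Psi P_i$ is spherical and $\Psi$ is bijective on $\Hom^*(P_i,P_j)$ for $i<j$.

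\begin{lemma}\label{mut}
Let $P,Q$ be consecutive terms of a compatible sequence, and let $Q'$ be the left mutation of $Q$ through $P$. Then $\Psi Q'\cong\sT_{\Psi P}(\Psi Q)$, and replacing $(P,Q)$ by $(Q',P)$ gives a compatible sequence.
\end{lemma}

\begin{proof}
Put $U=\Hom^*(P,Q)=\Hom^*(\Psi P,\Psi Q)$. The first assertion follows by applying $\Psi$ to the defining triangle
\[
U\otimes P\to Q\to Q'\xrightarrow{\ \delta\ }U\otimes P[1].
\]
By the five lemma, it remains to prove that $\Psi$ is bijective on $\Hom^*(Q',P)$. This space is isomorphic to $U^\vee$ by $\lambda\mapsto(\lambda\otimes\mathrm{id})\delta$. The space $\Hom^*(\Psi Q',\Psi P)\cong\Hom^*(\Psi Q,\Psi P[d-1])$ has the same dimension by Serre duality, so it is enough to check injectivity.

Suppose that a homogeneous $\lambda\ne0$ is sent to zero. Then there is $r\in\Hom^*(\Psi Q,\Psi P)$ with $ru=\lambda(u)\,\mathrm{id}$ for all $u\in U$. Choose $u$ with $\lambda(u)=1$, and let $\epsilon$ span $\Hom^d(\Psi P,\Psi P)$. Then $u\epsilon\in U$, but $r(u\epsilon)=\epsilon$ is not a multiple of the identity. This is a contradiction.
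\end{proof}

\begin{prop}\label{koszul}
For every finite interval of integers there are graded isomorphisms $E_{i-j}\cong\Hom^*(S_i,S_j)$, for $i>j$ in the interval, which take products to compositions. In particular $\dim\Hom^*(\sG^m\so,\so)=e_m$ for $m>0$.
\end{prop}

\begin{proof}
After applying a power of $\sG$ we may assume that the interval is $[0,N]$. Consider the dg category with objects $P_0,\dots,P_N$ in which the complex of morphisms from $P_i$ to $P_j$ is $A_{j-i}$, and is zero for $j<i$. Let $\mathcal D$ be its triangulated category of twisted complexes. The dg functor $P_i\mapsto\mathcal C(i+1)$ induces $\Psi\colon\mathcal D\to\D(X)$ with $\Psi P_i\cong\so(i+1)$, and $(P_0,\dots,P_N)$ is compatible.

By left mutations we reach the dual sequence $(Q_N,\dots,Q_0)$, where $Q_i$ is the mutation of $P_i$ through $P_{i-1},\dots,P_0$. Lemma~\ref{mut} and \eqref{Gm} show that this sequence is compatible and that $\Psi Q_i\cong S_i$. The space $\Hom^*(P_j,Q_i)$ is $\C$ for $j=i$ and zero otherwise, so $Q_i$ is the simple module at $P_i$. The bar resolution identifies $\Hom^*(Q_i,Q_j)$ with $E_{i-j}$, compatibly with products.
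\end{proof}

\section{A ping-pong argument for ideals of morphisms}\label{s:ping}

In this section we assume $h^0(\so(1))\ge2$. Thus $a_0=a_1=1$, and
\begin{equation}\label{reduced}
\frac{e(t)}{(1+t)^2}=\frac{\prod_{i\ge2}(1+t^{a_i})}{\prod_j(1-t^{b_j})}.
\end{equation}
We call an integer $m\ne0$ \emph{good} if $t^{|m|-1}$ has non-zero coefficient in this series. We call an autoequivalence \emph{standard} if it takes $\Coh(X)$ onto a shift of $\Coh(X)$.

\begin{prop}\label{ping}
Let $r\ge0$, let $m_0,\dots,m_r$ be good and let $l_1,\dots,l_r$ be non-zero integers. Then
\begin{equation}\label{word}
\Phi=\sG^{m_0}\sL^{l_1}\sG^{m_1}\cdots\sL^{l_r}\sG^{m_r}
\end{equation}
is not standard.
\end{prop}

By an \emph{ideal} we mean a family of graded subspaces of the spaces $\Hom^*(F,F')$, for $F,F'\in\D(X)$, which is closed under composition with arbitrary morphisms on either side. Autoequivalences act on ideals and preserve inclusions.

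\begin{lemma}\label{dual}
Let $\mathcal N$ be an ideal, and fix $F$, $F'$ and $p$. Suppose that for every non-zero $\phi\in\Hom^p(F,F')$ there is $\psi\in\mathcal N$ such that $\psi\phi$ or $\phi\psi$ is defined and non-zero. Then $\Hom^{d-p}(F',F)\subset\mathcal N$.
\end{lemma}

\begin{proof}
We may take $\psi$ homogeneous. If $\psi\phi\ne0$, Serre duality gives a homogeneous $\chi$ which pairs non-trivially with $\psi\phi$. By functoriality of the pairing, $\chi\psi\in\mathcal N\cap\Hom^{d-p}(F',F)$ pairs non-trivially with $\phi$. If $\phi\psi\ne0$, we find an element $\psi\chi$ with this property in the same way. So the annihilator of $\mathcal N\cap\Hom^{d-p}(F',F)$ under the perfect pairing with $\Hom^p(F,F')$ is zero.
\end{proof}

Let $\cI$ and $\cJ$ be the ideals generated respectively by the mutually dual spaces
\[
\Hom^0(\so,\so(1))=\Hom^{d-1}(S_{-1},S_0),\qquad
\Hom^d(\so(1),\so)=\Hom^1(S_0,S_{-1}).
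\]

\begin{lemma}\label{moves}
We have $\sL^l\cI\supset\cJ$ for every $l\ne0$, and $\sG^m\cJ\supset\cI$ for every good $m$.
\end{lemma}

\begin{proof}
Let $x\colon\so\to\so(1)$ be non-zero. The ideal $\sL^l\cI$ contains $x\colon\so(l)\to\so(l+1)$. Hence it contains $x^l\colon\so(1)\to\so(l+1)$ if $l>0$, and $x^{-l}\colon\so(l)\to\so$ if $l<0$. In both cases the composition with $x\colon\so\to\so(1)$ is $x^{|l|+1}$, which is non-zero because $X$ is reduced. Lemma~\ref{dual} gives the first inclusion.

For the second we use Proposition~\ref{koszul} on an interval containing $0,-1,m,m-1$. It identifies both $\Hom^1(S_0,S_{-1})$ and $\Hom^1(S_m,S_{m-1})$ with the degree one part $V$ of $E_1=\pi_1$, which has dimension $h^0(\so(1))\ge2$. The second of these spaces generates $\sG^m\cJ$.

Given $0\ne\theta\in V$, choose $\theta'\in V$ independent of $\theta$, and extend $\theta,\theta'$ to a homogeneous basis of $\pi$. Since $m$ is good, there is a product $\eta\in E_{|m|-1}$ of the other basis elements in which no odd element is repeated (for $|m|=1$ it is the identity). Then $\theta\eta\theta'$ and $\theta'\eta\theta$ are both non-zero. In other words, the composition
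\begin{align*}
&S_m\xrightarrow{\theta'}S_{m-1}\xrightarrow{\eta}S_0\xrightarrow{\theta}S_{-1}&&\text{if }m>0,\\
&S_0\xrightarrow{\theta}S_{-1}\xrightarrow{\eta}S_m\xrightarrow{\theta'}S_{m-1}&&\text{if }m<0
\end{align*}
is non-zero. By Lemma~\ref{dual}, the ideal $\sG^m\cJ$ contains $\Hom^{d-1}(S_{-1},S_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ping}]
Applying Lemma~\ref{moves} to the factors of $\Phi$ from right to left, we get $\Phi\cJ\supset\cI$. Let $\mathcal Z$ be the ideal of morphisms which induce zero on all cohomology sheaves. It contains $\cJ$, because $d\ge1$, and it is preserved by standard autoequivalences. If $\Phi$ were standard, we would have $\cI\subset\Phi\cJ\subset\mathcal Z$. But a non-zero section of $\so(1)$ does not belong to $\mathcal Z$.
\end{proof}

Two elementary observations will be used together with the proposition.
\begin{enumerate}
\item[(O1)] In a free product $\langle\sL\rangle*\langle\sG\rangle$ where $\sG$ has order at least $3$, possibly infinite, every non-trivial element is conjugate to a reduced word of the shape \eqref{word}.
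\item[(O2)] If positive integers $c_1,\dots,c_k$ satisfy $c_i\le1+c_1+\dots+c_{i-1}$ for all $i$, then every integer between $0$ and $c_1+\dots+c_k$ is the sum of a subfamily of them.
\end{enumerate}
For (O1), conjugate a power of $\sL$ by $\sG$, and conjugate a cyclically reduced word $\sG^m\cdots\sL^l$ by a power of $\sG$ different from $1$ and $\sG^{-m}$. Observation (O2) follows by induction on $k$.

\section{Proofs of the theorems}\label{s:proof}

We begin with the general freeness statement.

\begin{proof}[Proof of Theorem~\ref{t3}]
If every positive integer is good, then (O1) and Proposition~\ref{ping} show that no non-trivial reduced word in $\sL$ and $\sG$ is a shift. Since $\sK=\sL^{-1}\sG$, this is (i).

Otherwise let $s\ge2$ be the least positive integer which is not good. The set $\Sigma$ of exponents occurring in \eqref{reduced} contains $0,\dots,s-2$ but not $s-1$. Since $\Sigma+b_j\subset\Sigma$, every $b_j$ is at least $s$. Consider the indices $k\ge1$ such that $a_i\le1+a_2+\dots+a_{i-1}$ for $2\le i\le k$. By (O2), each of them satisfies $\sigma:=a_2+\dots+a_k\le s-2$, so we can take the largest one. Then $a_i\ge\sigma+2$ for $i>k$, and $b_j\ge\sigma+2$ for all $j$. Hence $\sigma+1\notin\Sigma$, and $\sigma=s-2$.

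Thus the weights of $x_0,\dots,x_k$ have sum $s$, and all other generators of the minimal model have weight at least $s$. For $i\le k$ the element $\partial x_i$ has odd degree and weight less than $s$, so it vanishes. Therefore (ii) holds with $P=\C[x_0,\dots,x_k]$.

Finally, suppose that $P\to H$ is bijective in all weights up to and including $s$. Choosing cocycles lifts it to a map $P\to A$ which is a quasi-isomorphism in these weights. So $e_s$ can be computed from $P$, and \eqref{series} gives $e_s=1$. By Proposition~\ref{koszul} the twists along $\so$ and $\sG^s\so$ satisfy the braid relation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c4}]
Suppose that alternative (ii) of Theorem~\ref{t3} holds. Then $P$ has at least $d+3$ variables of weight one, so $s\ge d+3$. As $P$ lies in even degrees, $\dim P_m=\chi(\so(m))$ for $1\le m\le d+2$. The function $\chi(\so(m))$ is a polynomial of degree at most $d$, whence
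\[
\sum_{j=0}^{d+1}(-1)^j\binom{d+1}{j}\dim P_{d+2-j}=0 .
\]
The left hand side is the dimension, in weight $d+2$, of the quotient of $P$ by $d+1$ variables of weight one. This is positive, a contradiction.
\end{proof}

Now let $X=\{W=0\}\subset\PP(w_0,\dots,w_n)$ be as in Theorem~\ref{t2}. The next lemma is known (compare \cite{C,Ku}), and we indicate how it follows from \cite{CK}.

\begin{lemma}\label{central}
We have $2w_n\le w$. The functor $\sG^q$ is $[2]$ if $2w_n<w$, and is $\tau^*[1]$ for an involution $\tau$ of $(X,\so(1))$ if $2w_n=w$. In both cases it is standard, central in $\Gamma$ and of infinite order.
\end{lemma}

\begin{proof}
If $2w_n<w$, this is \eqref{CK}. Assume $2w_n\ge w$. The cone over $X$ is not singular at $(0,\dots,0,1)$, so $W$ contains a monomial $x_n^k$ or $x_n^kx_j$. For reasons of degree it must be $x_n^2$. Hence $w_n=w/2=q$, and we may write $W=x_n^2-W'(x_0,\dots,x_{n-1})$. Thus $X$ is a flat double cover of $\PP'=\PP(w_0,\dots,w_{n-1})$, with involution $\tau\colon x_n\mapsto-x_n$.

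By \cite[Claim 4.2]{CK}, the kernel of $\sL^{-q}\sG^q$ is the cone of the natural map $\mathcal R_{1-q}|_{X\times X}\to\so_\Delta$. Here $\mathcal R_{1-q}$ is the partial Beilinson complex of \cite[\S3]{CK}, which only involves the variables of weight less than $q$. Its restriction to $X\times X$ is therefore the pull-back of the full Beilinson complex of $\PP'$, which resolves the diagonal of $\PP'$ by \cite[Proposition 3.2]{CK}. So our kernel is the cone of the restriction map $\so_{X\times_{\PP'}X}\to\so_\Delta$. This map is surjective, and its kernel is $\so(-q)$ on the graph of $\tau$. Hence $\sG^q\cong\tau^*[1]$. As $\tau^*$ preserves $\so$ and $\so(1)$, it commutes with $\sK$ and $\sL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Here $H=\C[x_0,\dots,x_n]/(W)$ lies in degree $0$. Its minimal model has generators $x_0,\dots,x_n,\xi$ with $\partial\xi=W$, so that
\[
e(t)=\frac{\prod_{i=0}^n(1+t^{w_i})}{1-t^w}.
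\]

(a) If $q=w$, then also $w_n<s_n$, and (O2) applies to $w_2,\dots,w_n$. If $q=w/2$, it applies to $w_2,\dots,w_{n-1}$. In both cases the sum of these numbers is $q-2$, so every $m$ with $0<m<q$ is good. Note that $q\ge3$.

By Lemma~\ref{central}, the group with the stated presentation surjects onto $\Gamma$. Let $g$ be in the kernel, and suppose that its image in $\Z*\Z/q$ is non-trivial. By (O1), a conjugate of $g$ has the form $\sG^{qj}\Phi$, with $\Phi$ as in \eqref{word} and $0<m_i<q$. Then $\Phi\cong\sG^{-qj}$ is standard, contrary to Proposition~\ref{ping}. Hence $g$ is a power of $\sG^q$, and $g=1$ by Lemma~\ref{central}.

Suppose next that $X$ avoids the stacky locus. Let $r$ be the number of weights equal to $1$, and let $c_1,\dots,c_l$ be the other weights, in increasing order. The $c_i$ are pairwise coprime and divide $w$, so $r\ge\prod c_i-\sum c_i$. If $l\le1$, the assumption of (a) is clear. For $l\ge2$ it suffices to show that $r>c_{l-1}$. The difference $\prod c_i-\sum c_i$ does not increase when we discard all but the last two $c_i$, whence
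\[
r-c_{l-1}\ge(c_{l-1}-1)(c_l-2)-2 .
\]
This is positive unless $l=2$ and $(c_1,c_2)=(2,3)$. In that case $6$ divides $r+5$ and $r\ge2$, so $r\ge7$.

(b) If $w_1>1$, then $e_1\le1$. If $w_k>s_k$, then $\{0,\dots,k-1\}$ is the only set of indices with total weight $s_k$, so $e_{s_k}=1$. Moreover $s_k<w_k\le q$. In both cases $e_m\le1$ and $0<m<q$. By Proposition~\ref{koszul}, the twists along $\so$ and $\sG^m\so$ commute or satisfy the braid relation. On the other hand, the group presented in (a) has the quotient $\langle\sK\rangle*\langle\sG\mid\sG^q\rangle$, in which $\sK$ and $\sG^m\sK\sG^{-m}$ generate a free group of rank two.
\end{proof}

We return to an arbitrary line bundle on a Calabi--Yau stack.

\begin{proof}[Proof of Theorem~\ref{t1}]
One implication is \eqref{CK}. For the other, assume $\sG^N\cong[M]$ with $N>0$. Replacing $N$ by a multiple, we may assume that $M=0$ or $|M|>d$.

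\smallskip
\emph{Step 1: the minimal model.}
By Proposition~\ref{koszul}, $e_{m+N}=e_m$ for $m>0$, and $e_N=\dim\Hom^*(\so,\so)=2$. If there were two odd generators, the coefficients of \eqref{series} would be unbounded. If there were none, $H$ would be a polynomial ring. Its variables would have degree $0$, since classes of positive degree are nilpotent. They would be finite in number, since $h^0(\so(m))=O(m^d)$. Then $e(t)$ would be a polynomial, which is impossible.

So there is exactly one odd generator $\xi$, say of weight $b$. By \eqref{series}, $e_{m+b}-e_m$ is the number of finite sets of even generators with total weight $m+b$. A non-decreasing periodic sequence is constant, so this number is zero for $m>0$. Hence there are finitely many $x_i$, and $\sum a_i\le b$. Since $e_b=e_{Nb}=2$ and $e_0=1$, some set has total weight $b$. Thus
\begin{equation}\label{anti}
b=\sum_i a_i .
\end{equation}
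Each $\partial x_i$ is decomposable, of odd degree and of weight at most $b$, so it is zero. Put $W=\partial\xi$, a polynomial of weight $b$ in the $x_i$ with no linear term. We obtain
\begin{equation}\label{H}
H=\C[x_i]/(W)\quad\text{if }W\ne0,\qquad
H=\C[x_i]\oplus\C[x_i]\,\xi\quad\text{if }W=0 .
\end{equation}
The degree zero part $R$ of $H$ is generated by the $x_i$ of degree $0$. The other generators of $H$ are nilpotent, so $H$ is a finite $R$-module.

\smallskip
\emph{Step 2: the $x_i$ of degree $0$ have no common zero.}
Let $\cT\subset\D(X)$ be the thick subcategory generated by the $\so(m)$ with $m>0$. By \eqref{Gm}, the objects $S_0,\dots,S_m$ generate the same subcategory as $\so(1),\dots,\so(m+1)$. Since $S_{m+N}\cong S_m[M]$, the category $\cT$ is already generated by $\so(1),\dots,\so(N)$.

Let $B$ be the Koszul complex on $X$ of the sections $x_i$ of degree $0$. The Koszul homology of the finite $R$-module $H$ is finite dimensional, so the hypercohomology spectral sequence gives $H^*(X,B(m))=0$ for $m\gg0$. For large $m$ the object $B(m)$ therefore lies in $\cT$ and is right orthogonal to $\cT$. Hence $B=0$, which proves the assertion. We get a proper morphism
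\[
f\colon X\to X_0=[(\Spec R\setminus\{0\})/\mathbb G_m],\qquad f^*\so_{X_0}(1)=\so(1).
\]

\smallskip
\emph{Step 3: $f$ is quasi-finite.}
The natural maps $\mathrm{id}\to\sT_{\so(i)}$ and \eqref{Gm} give a natural transformation $\nu\colon\sL^N\to\sG^N$ all of whose cones lie in $\cT$. If $\nu_F=0$, then $F(N)[1]$ is a direct summand of the cone, and so $F(N)\in\cT$.

If $|M|>d$, then $\nu_F\in\Ext^M(F(N),F)=0$ for every coherent sheaf $F$. Thus
\begin{equation}\label{gen}
\cT=\D(X)\qquad\text{if }M\ne0 .
\end{equation}
Suppose that $M=0$. We have $\nu_\so=0$, because the map $\so(N)\to\sT_{\so(N)}(\so(N))$ is zero. For a quotient $F$ of $\so$, naturality shows that the morphism of sheaves $\nu_F$ vanishes after composition with the surjection $\so(N)\to F(N)$. Hence $\nu_F=0$. So for every value of $M$ the category $\cT$ contains $\so_p(N)$, where $\so_p$ is the structure sheaf of the residual gerbe at any closed point $p$.

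If $f$ had a fibre of positive dimension, there would be a smooth connected projective curve $C$ and a non-constant map $c\colon C\to X$ with $c^*\so(1)$ trivial. The derived pull-back of an object of $\cT$ lies in the thick subcategory generated by $\so_C$. Its cohomology sheaves are therefore semistable vector bundles of degree $0$, as these form an abelian subcategory closed under extensions. But for $p$ in the image of $c$, the sheaf $c^*\so_p(N)$ is a non-zero torsion sheaf. This is a contradiction.

\smallskip
\emph{Step 4: $X_0$ is a hypersurface and $M>0$.}
As $f$ is proper and quasi-finite, $f_*$ is exact. By Serre vanishing on $X_0$, the algebra $H$ lies in degree $0$ in all large weights. Let $x$ be a generator of degree $0$, which exists by Step 2.

If $W=0$, the non-zero classes $x^j\xi$ contradict this vanishing. So $W\ne0$. Suppose that some $x_i$ has positive degree. It is nilpotent modulo $W$, so $W$ is a scalar multiple of $x_i^k$ with $k\ge2$. Then the non-zero classes $x^jx_i$ give the same contradiction. Therefore $H=R=\C[x_i]/(W)$, and by \eqref{anti} the stack $X_0$ is a hypersurface of degree $\sum a_i$ in $\PP(a_0,a_1,\dots)$.

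The $x_i$ now have degree $0$ and $\xi$ has degree $-1$. By Proposition~\ref{pbw}, $E_N$ lies in positive degrees. The isomorphism $S_N\cong S_0[M]$ is a non-zero element of $E_N$ of degree $M$, so $M>0$.

\smallskip
\emph{Step 5: $f$ is an isomorphism.}
By \eqref{gen}, no non-zero sheaf on a residual gerbe is right orthogonal to all the $\so(m)$. Hence every irreducible representation of the stabilizer of a point $p$ is a power of the character $\so(1)|_p$. This character is therefore faithful, so $f$ is representable, and thus finite. The map $\so_{X_0}\to f_*\so_X$ is bijective on sections of all sufficiently high twists, because $R_m=H^0(X,\so(m))$. So it is an isomorphism, and the same is true of $f$.
\end{proof}

\begin{remark}
The weights not covered by Theorem~\ref{t2} satisfy $w_0=w_1=1$ and $w_k\le s_k$ for all $k\ge2$, with equality for some $k<n$. An example is $(1,1,2,2,2)$. For such weights (O2) applies to $w_1,\dots,w_n$ and gives $e_m\ge2$ for all $m>0$, so the argument for part (b) produces no relation. On the other hand, the integer $s_k=w_k$ is not good, so Proposition~\ref{ping} does not cover all words. We expect the presentation of part (a) to hold in these cases too, but we have not proved it.
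\end{remark}

\begin{thebibliography}{BFK}

\bibitem[Av]{Av} L.~L. Avramov, \emph{Infinite free resolutions}, in ``Six lectures on commutative algebra'', Progr. Math. {\bf 166}, Birkh\"auser, 1998, 1--118.

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Orlov spectra: bounds and gaps}, Invent. Math. {\bf 189} (2012) 359--430.

\bibitem[BK]{BK} F.~Barbacovi and K.~Kikuta, \emph{Spherical twists, relations and the center of autoequivalence groups of K3 surfaces}, arXiv:2210.00228.

\bibitem[BB]{BB} A.~Bayer and T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. {\bf 166} (2017) 75--124.

\bibitem[BT]{BT} C.~Brav and H.~Thomas, \emph{Thin monodromy in $\mathrm{Sp}(4)$}, Compos. Math. {\bf 150} (2014) 333--343.

\bibitem[C]{C} A.~Canonaco, \emph{Exceptional sequences and derived autoequivalences}, arXiv:0801.0173.

\bibitem[CK]{CK} A.~Canonaco and R.~L. Karp, \emph{Derived autoequivalences and a weighted Beilinson resolution}, J. Geom. Phys. {\bf 58} (2008) 743--760, math/0610848.

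\bibitem[FL]{FL} Y.-W. Fan and K.-W. Lai, \emph{Categorical Nielsen realization problems for generic K3 surfaces}, arXiv:2302.12663.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. {\bf 205}, Springer, 2001.

\bibitem[HW]{HW} M.~Herbst and J.~Walcher, \emph{On the unipotence of autoequivalences of toric complete intersection Calabi--Yau categories}, Math. Ann. {\bf 353} (2012) 783--802.

\bibitem[IO]{IO} D.~Ito and N.~Olander, \emph{A derived category analogue of the Nakai--Moishezon criterion}, arXiv:2507.17681.

\bibitem[Ke]{Ke} A.~Keating, \emph{Dehn twists and free subgroups of symplectic mapping class groups}, J. Topol. {\bf 7} (2014) 436--474.

\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. {\bf 753} (2019) 239--267.

\bibitem[LV]{LV} J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. {\bf 346}, Springer, 2012.

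\bibitem[N]{N} V.~Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. {\bf 90} (1987) 11--76.

\bibitem[NV]{NV} A.~Nordskova and M.~Van den Bergh, \emph{Groups generated by spherical twists on K3 surfaces and full exceptional collections on Fano threefolds}, arXiv:2412.06023.

\bibitem[O]{O} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in ``Algebra, arithmetic, and geometry, Vol. II'', Progr. Math. {\bf 270}, Birkh\"auser, 2009, 503--531.

\bibitem[Q]{Q} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. {\bf 90} (1969) 205--295.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. {\bf 108} (2001) 37--108.

\bibitem[Si]{Si} S.~Singh, \emph{Arithmeticity of four hypergeometric monodromy groups associated to Calabi--Yau threefolds}, Int. Math. Res. Not. (2015) 8874--8889.

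\bibitem[SV]{SV} S.~Singh and T.~N. Venkataramana, \emph{Arithmeticity of certain symplectic hypergeometric groups}, Duke Math. J. {\bf 163} (2014) 591--617.

\bibitem[V]{V} Y.~Volkov, \emph{Groups generated by two twists along spherical sequences}, arXiv:1901.10904.

\end{thebibliography}
\end{document}
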